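\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\title{Type-I ancient solutions with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $\kappa$-noncollapsed, Type-I ancient solution to the Ricci flow with nonnegative Ricci curvature is covered by the product of a compact manifold and a Euclidean space, as soon as one of its asymptotic shrinkers is. Earlier splitting theorems of this kind required nonnegative sectional curvature.
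\end{abstract}

\section{Introduction}

This paper concerns complete solutions $(M^n,g(t))_{t\in(-\infty,0]}$ to the Ricci flow
\begin{align*}
\partial_t g(t)=-2\Rc(g(t))
\end{align*}
that are $\kappa$-noncollapsed and whose curvature decays like $|t|^{-1}$; see Definition \ref{def:flow}. Such Type-I ancient solutions arise as blow-up limits of Type-I singularities. By a theorem of Naber \cite{Na10}, their blow-down limits are Ricci shrinkers, which we call asymptotic shrinkers. A basic problem is to decide how much of the geometry of an asymptotic shrinker is present in the solution itself.

Under strong curvature conditions, the answer is known. Ni \cite{Ni09} treated compact solutions with positive curvature operator, and Zhang \cite{Zh18} and Hallgren \cite{Hal19} treated dimension three. In all dimensions, Li \cite[Theorem 1.2]{Li24} proved that a $\kappa$-noncollapsed Type-I ancient solution with weakly PIC$_2$ is a finite quotient of the product of a compact symmetric space and a Euclidean space. This is the main step in his classification of noncollapsed ancient K\"ahler Ricci flows with nonnegative bisectional curvature. Lynch and Royo Abrego \cite{LR24} then showed that nonnegative sectional curvature is enough to split off a Euclidean factor in the simply connected noncompact case.

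If only the Ricci curvature is nonnegative, Toponogov's theorem and the soul are no longer available, and lines at infinity need not come from lines in the manifold. Indeed, Kasue and Washio \cite{KaWa90} found complete manifolds with positive Ricci curvature that carry nonconstant harmonic functions of linear growth. Their asymptotic cones contain lines by \cite{CCM95}, but the manifolds do not split. For recent work on ancient solutions under a Ricci curvature condition, see Deng, Wang and Zhang \cite{DWZ26}.

Our main result says that the Ricci flow restores the splitting.

\begin{thm}\label{thm:main}
Let $(M^n,g(t))_{t\in(-\infty,0]}$ be a $\kappa$-noncollapsed, Type-I ancient solution to the Ricci flow with $\Rc\ge0$. Suppose that the universal cover of one of its asymptotic shrinkers is isometric to $N\times\R^k$, where $N$ is compact. Then the universal cover of $(M,g(t))$ is isometric to $(N,h(t))\times\R^k$, where $h(t)$ is an ancient solution to the Ricci flow on $N$.
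\end{thm}

Nothing is assumed about $N$ except compactness. It need not be Einstein, stable or isolated among shrinkers. We do not assume that the asymptotic shrinker is unique, or that the convergence to it has a rate. The Type-I condition cannot be removed, as the Bryant soliton shows. Also, $h(t)$ need not be self-similar, by the examples of Bakas, Kong and Ni \cite{BKN12}.

Every known shrinker with $\Rc\ge0$ has the form required in Theorem \ref{thm:main}. Whether there are others is open; in particular, it is not known whether a shrinker with positive Ricci curvature must be compact \cite[Question 1.1]{XZ26}. We do not settle this question. However, Theorem \ref{thm:main} shows that it is the only obstruction to splitting all Type-I ancient solutions.

\begin{thm}\label{thm:equiv}
For each $n$, the following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every $n$-dimensional Ricci shrinker with bounded curvature and $\Rc\ge0$ is covered by the product of a compact manifold and a Euclidean space.
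\item The same holds for every $n$-dimensional, $\kappa$-noncollapsed, Type-I ancient solution with $\Rc\ge0$.
\end{enumerate}
\end{thm}

Hence each splitting theorem for shrinkers yields one for ancient solutions. The first case below contains the splitting statements of \cite{Li24} and \cite{LR24}.

\begin{cor}\label{cor:cases}
Let $(M^n,g(t))$ be a $\kappa$-noncollapsed, Type-I ancient solution with $\Rc\ge0$, and let $S$ be one of its asymptotic shrinkers. Suppose one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $S$ has nonnegative sectional curvature.
\item The universal cover of $S$ splits off $\R^{n-3}$.
\item $S$ is K\"ahler.
\end{enumerate}
Then the universal cover of $(M,g(t))$ is the product of a compact ancient solution and a Euclidean space. If moreover $\Rc>0$ at some point, then $M$ is compact.
\end{cor}

We now describe the proof of Theorem \ref{thm:main}. At a very early time, we transplant the coordinates of $\R^k$ to $M$ and evolve them by the heat equation. This gives a map $u$, whose Hessian solves the Lichnerowicz heat equation. Heat flows are used as almost splitting maps in \cite{Bam20} and \cite{Gi24}, following the elliptic theory of Cheeger and Colding \cite{CC96}. The difficulty is that the Lichnerowicz equation has unstable modes, so a small Hessian can become large at later times.

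We therefore do not work at the parabolic scale $\sqrt{|t|}$. Instead, we show that the geometry varies in the directions $\na u_i$ only on the much larger scale $|t|^\beta$, where $\beta<1/2$ and $t$ is normalized to lie in $[-1,0)$. This is measured by the first $J$ derivatives along the fields $\na u_i$. At the first time the estimate fails, the manifold looks like a family of compact fibers over all of $\R^k$. The Bochner formula and $\Rc\ge0$ give a Riccati inequality for the volume of the fibers, which forces the family to be constant. This improves all derivatives of order less than $J$. The derivative of order $J$ improves for another reason: if $J$ is large, its initial smallness outweighs every unstable mode.

The constancy of the fibers is in the spirit of the rescaling theorem of Kapovitch and Wilking \cite{KW11}, and the use of high derivatives is related to the expansions of Bamler and Lai \cite{BL26}. We use no results from these two papers.

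The paper is organized as follows. Section 2 collects facts about asymptotic shrinkers and reduces the problem to the simply connected case. Section 3 contains three lemmas on the heat equation. In Section 4, we prove the results stated above. Section 5 discusses what remains open.

\section{Asymptotic shrinkers}

\begin{defn}\label{def:flow}
Let $(M^n,g(t))_{t\in(-\infty,0]}$ be a complete, connected solution to the Ricci flow.
\begin{enumerate}[label=(\roman*)]
\item It is of Type-I if $|\Rm|\le C_0/(1+|t|)$ for some constant $C_0$.
\item It is $\kappa$-noncollapsed if every ball $B_t(x,r)$ on which $R(\cdot,t)\le r^{-2}$ has volume at least $\kappa r^n$.
\end{enumerate}
\end{defn}

From now on, $(M,g(t))$ satisfies both conditions and has $\Rc\ge0$, and $p\in M$ is fixed. We write $d_t$ and $B_t$ for distances and balls at time $t$. By Shi's estimates, the noncollapsing and \cite[Lemma 8.3]{Pe02}, we have
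\begin{gather}
|\na^m\Rm|\le C(m)|t|^{-1-m/2},\qquad \mathrm{inj}(g(t))\ge c\sqrt{|t|},\label{E:shi}\\
d_t\le d_s\le d_t+C_1\sqrt{|s|}\quad\text{for }s\le t\le0.\label{E:dist}
\end{gather}
These bounds and the bound $|\Rm|\le C_0/|t|$ are invariant under parabolic rescaling. In particular, every pointed sequence of rescalings subconverges smoothly for $t<0$.

A Ricci shrinker is a complete manifold $(S,\bar g,f)$ with
\begin{align*}
\Rc+\na^2f=\tfrac12\bar g,\qquad R+|\na f|^2=f.
\end{align*}
It generates a self-similar flow $\bar g(t)$, $t<0$, with $\bar g(-1)=\bar g$. We recall Naber's theorem.

\begin{lem}[Theorem 3.1 of \cite{Na10}]\label{lem:naber}
If $\tau_l\to\infty$, then $(M,\tau_l^{-1}g(\tau_lt),p)$ subconverges smoothly to the flow of a pointed Ricci shrinker $(S,\bar g,f,p_\infty)$, where $f$ is the limit of the reduced distances. We call $S$ an asymptotic shrinker.
\end{lem}

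Testing the reduced distance with the constant path at $p$ gives $f(p_\infty)\le C(n,C_0)$. Moreover, if $x_0$ is a minimum point of $f$, then by \cite{CZ10} and \cite[Lemma 2.1]{HM11},
\begin{align}\label{E:f}
\tfrac14\big(d(x_0,\cdot)-5n\big)_+^2\le f\le\tfrac14\big(d(x_0,\cdot)+\sqrt{2n}\big)^2.
\end{align}

The next lemma is a version of Claim 3 in the proof of Li's theorem \cite[Section 2]{Li24}.

\begin{lem}\label{lem:pi1}
If $M$ is simply connected, then so is every asymptotic shrinker. In general, the universal cover of an asymptotic shrinker of $M$ is an asymptotic shrinker of the universal cover of $M$.
\end{lem}

\begin{proof}
On any asymptotic shrinker $S$, the proper function $f$ has no critical value above $\sup R\le C(n,C_0)$. So $S$ deformation retracts onto $\{f\le c\}$ for every $c>\sup R$. By \eqref{E:f}, there are a constant $r_0$ and a function $r\mapsto r'\ge r$, both independent of $S$, with the following properties. Every loop in $S$ is homotopic to a loop in $B(p_\infty,r_0)$. Every loop in $B(p_\infty,r)$ that is contractible in $S$ is contractible in $B(p_\infty,r')$. We fix $r=2r_0+C_1+1$.

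Suppose $M$ is simply connected and the limit along $\tau_l$ is not. For large $l$, we get a loop $c_l\subset B_{-\tau_l}(p,2r_0\sqrt{\tau_l})$ that is not contractible in $B_{-\tau_l}(p,(r'+1)\sqrt{\tau_l})$. By \eqref{E:dist}, $c_l\subset B_{-\tau}(p,(r-1)\sqrt\tau)$ for all $\tau\ge\tau_l$. Since $c_l$ bounds a disc in $M$, it is contractible in $B_{-\tau}(p,(r'+1)\sqrt\tau)$ for all large $\tau$. Hence there is $\tau_l'\ge\tau_l$ such that this holds for $\tau=2\tau_l'$ and fails for $\tau=\tau_l'$.

Pass to an asymptotic shrinker $S'$ along $\tau_l'$. The contractions take place in $B_{-\tau_l'}(p,2(r'+1)\sqrt{\tau_l'})$. So for large $l$, the loop $c_l$ corresponds to a contractible loop of $S'$ contained in $B(p_\infty,r)$. That loop is contractible in $B(p_\infty,r')$, which contradicts the choice of $\tau_l'$.

For the second assertion, note that the universal cover of $M$ satisfies our standing assumptions. Along a subsequence, the covering maps converge to a local isometry between the two complete limits. This is a covering map, and its domain is simply connected by the first assertion.
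\end{proof}

\begin{lem}\label{lem:diam}
There is $D=D(n,C_0)\ge2$ with the following property. If a Ricci shrinker with $|\Rm|\le C_0$ is isometric to $N'\times\R^k$ with $N'$ compact, then $\diam N'\le D-1$.
\end{lem}

\begin{proof}
The soliton equation restricts to $N'\times\{0\}$, so $R+|\na f|^2-f$ is constant on $N'$ for the induced gradient. Comparing the maximum and minimum points of $f$ shows that its oscillation is bounded, and hence so is $|\na f|$. Along a minimizing unit speed geodesic $c$ of length $L$, the second variation formula gives $\int\Rc(c',c')\le C(n,C_0)$. Therefore
\begin{align*}
\frac L2=\int_0^L\big(\Rc(c',c')+(f\circ c)''\big)\le C(n,C_0).
\end{align*}
\end{proof}

\section{The heat equation}

Let $u=(u_1,\dots,u_k)$ solve $\partial_tu=\Delta u$ along the flow. We set
\begin{align*}
X_i=\na u_i,\qquad q_{ij}=\la X_i,X_j\ra.
\end{align*}
For a finite sequence $I$ of indices, of length $|I|\ge1$, we define symmetric $2$-tensors by
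\begin{align*}
H_{(i)}=\na^2u_i,\qquad H_{(I,i)}=\na_{X_i}H_I.
\end{align*}
Let $D_t$ be the time derivative in Uhlenbeck's moving frame, and let
\begin{align*}
\LL T=D_tT-\Delta T-2\Rm(T),\qquad \Rm(T)_{ab}=R_{acbd}T_{cd}.
\end{align*}
It is well known that
\begin{align}\label{E:basic}
(D_t-\Delta)X_i=0,\qquad \LL H_{(i)}=0,\qquad(\partial_t-\Delta)|X_i|^2=-2|H_{(i)}|^2.
\end{align}
We fix $\gamma=\gamma(n,C_0)>0$ such that $|2\Rm(T)|\le\gamma|t|^{-1}|T|$. The following lemma shows that all $H_I$ solve the same linear equation, up to terms involving shorter sequences. Thus the possible growth rate $\gamma$ does not depend on $I$.

\begin{lem}\label{lem:hier}
If $|I|\ge2$, then $\LL H_I$ is a universal linear combination of contractions of terms
\begin{align*}
\na^{m_1}H_{I_1}\otimes\dots\otimes\na^{m_r}H_{I_r}\otimes\mathcal R,\qquad r\ge2,\quad |I_1|+\dots+|I_r|=|I|.
\end{align*}
Here $\mathcal R$ is a possibly empty product of tensors $\na^m\Rm$.
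\end{lem}

\begin{proof}
Write $X=X_i$ and $H=H_{(i)}$. By the Ricci identity, inserting $X$ into any slot of $\Rm$ gives a linear expression in $\na H$. Differentiating this and using the second Bianchi identity, we see that inserting $X$ into any slot of $\na\Rm$ gives an expression of the form $\na^2H+\Rm*H$. In particular,
\begin{align}\label{E:c1}
\na_X\Rm=\na^2H+\Rm*H.
\end{align}
For any tensor $T$, we have $\na_X\na T-\na\na_XT=H*\na T+\na H*T$. By induction,
\begin{align}\label{E:c2}
\na_X\na^mT-\na^m\na_XT=\sum_{b=0}^m\na^{m-b}H*\na^bT.
\end{align}
The commutator $[D_t-\Delta,\na_a]T$ is a sum of terms $\Rm*\na T$ and $\na\Rm*T$, and in each of them the index $a$ belongs to the curvature factor. Using also $(D_t-\Delta)X=0$, $\na X=H$ and \eqref{E:c1}, we obtain
\begin{align*}
\LL(\na_XT)=\na_X(\LL T)+H*\na^2T+\na H*\na T+(\na^2H+\Rm*H)*T.
\end{align*}
Take $T=H_I$ and argue by induction on $|I|$, starting from \eqref{E:basic}. By \eqref{E:c1} and \eqref{E:c2}, applying $\na_X$ to a term of the stated form raises $|I_1|+\dots+|I_r|$ by one and does not lower $r$. The lemma follows.
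\end{proof}

Next, we localize the maximum principle.

\begin{lem}\label{lem:local}
Consider a parabolic rescaling of $(M,g(t))$, and let $T$ be a symmetric $2$-tensor with $|T|\le A$ on $M\times[-\Lambda,-1]$. For a point $(z,t)$ of this set and $r\ge1$, let
\begin{align*}
Q=\{(y,s):-\Lambda\le s\le t,\ d_s(y,z)\le r\}.
\end{align*}
Then
\begin{align*}
|T|(z,t)\le\Lambda^\gamma\sup_{Q\cap\{s=-\Lambda\}}|T|+C(\Lambda)\Big(\sup_Q|\LL T|+Ae^{-r}\Big).
\end{align*}
\end{lem}

\begin{proof}
Let $m_0$ and $m_1$ be the two suprema. The function $v=|s|^\gamma|T|$ satisfies $(\partial_s-\Delta)v\le\Lambda^\gamma m_1$ on $Q$, in the barrier sense. By the Laplacian comparison and \cite[Lemma 8.3]{Pe02}, the function
\begin{align*}
\eta=\exp\Big(\sqrt{1+d_s^2(z,\cdot)}-r+C(s+\Lambda)\Big)
\end{align*}
is a supersolution of the heat equation in the barrier sense, for some $C=C(n,C_0)$. It is at least $1$ on the lateral boundary of $Q$. So $v\le\Lambda^\gamma(m_0+(s+\Lambda)m_1+A\eta)$ on $Q$. Now evaluate at $(z,t)$.
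\end{proof}

Finally, gradients decay at a definite rate on compact factors.

\begin{lem}\label{lem:gap}
There is $\sigma=\sigma(n,C_0,\kappa)\in(0,1/4)$ with the following property. Let $(N',h(t))\times\R^k$, $t\le-1$, be a pointed smooth limit of rescalings of $(M,g(t))$. Suppose $\diam_{h(t)}N'\le2D\sqrt{|t|}$ at some time $t$. Then every solution $\varphi$ of the heat equation on $N'\times[2t,t]$ satisfies
\begin{align*}
\max|\na\varphi|(\cdot,t)\le4^{-\sigma}\max|\na\varphi|(\cdot,2t).
\end{align*}
\end{lem}

\begin{proof}
We may assume $t=-1$. By \eqref{E:basic}, $\max|\na\varphi|$ is nonincreasing in time. If the lemma fails, there is a sequence of such flows and solutions with $\max|\na\varphi|=1$ at time $-2$ and $\max|\na\varphi|\to1$ at time $-1$. We subtract constants from the solutions and use \eqref{E:shi} to pass to a smooth limit on a compact manifold, for times in $(-2,-1]$. In the limit, $|\na\varphi|\le1$, with equality somewhere at time $-1$. The strong maximum principle gives $|\na\varphi|\equiv1$, which is impossible at a maximum point of $\varphi$.
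\end{proof}

\section{Proof of the main theorem}

By Lemma \ref{lem:pi1}, we may assume that $M$ is simply connected and that $g_l(t)=\tau_l^{-1}g(\tau_lt)$, based at $p$, converges to the flow of the shrinker $N\times\R^k$. We assume $k\ge1$, since otherwise $M$ is diffeomorphic to $N$ and there is nothing to prove. We fix
\begin{align*}
\beta=\tfrac12-\sigma\in(\tfrac14,\tfrac12)\quad\text{and an integer $J$ with}\quad\beta J\ge\gamma+1.
\end{align*}
Note that $J\ge3$.

\subsection{Almost splitting maps}

Let $x_1,\dots,x_k$ be the coordinates of $\R^k$, and let $\chi$ be a cutoff function on $\R^k$ equal to $1$ near the origin. We transplant $\chi(x/R_l)x_i$ to $(M,g_l(-2))$, where $R_l\to\infty$ slowly. Let $u^l$ be the bounded solution of the heat equation along $g_l(t)$ with these initial values. By the maximum principle and interior estimates,
\begin{align}\label{E:global}
|\na u^l|\le C\ \text{ on }M\times[-2,0],\qquad|\na^mu^l|\le C(m)|t|^{(1-m)/2}\ \text{ on }M\times[-1,0)
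\end{align}
for $m\ge1$, uniformly in $l$. Solutions with bounded gradient are determined by their initial values. Hence $u^l$ converges locally smoothly to the projection $N\times\R^k\to\R^k$, for $t\in[-1,0)$.

We now use the metric $g_l(t)$ and drop the index $l$ from $u^l$. Let $F(t)$ be the connected component of $\{u(\cdot,t)=u(p,t)\}$ that contains $p$. Consider the following two conditions at time $t$:
\begin{align}
&|H_I|\le|t|^{-\beta|I|}\quad\text{on }\bar B_t(p,|t|^\beta),\quad\text{for }1\le|I|\le J,\label{E:A}\\
&F(t)\subset\bar B_t(p,D\sqrt{|t|}).\label{E:B}
\end{align}
Let $t_l$ be the supremum of all $t'\in[-1,-\tau_l^{-1}]$ such that both conditions hold on $[-1,t')$. By continuity, \eqref{E:A} also holds at $t_l$. The convergence of $u$ and Lemma \ref{lem:diam} show that, for each $\delta>0$, both conditions hold on $[-1,-\delta]$ when $l$ is large. Thus $t_l\to0$.

\begin{lem}\label{lem:gram}
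As $l\to\infty$, we have $q_{ij}\to\delta_{ij}$ uniformly on the set of $(z,t)$ with $-1\le t\le t_l$ and $d_t(z,p)\le|t|^\beta/4$.
\end{lem}

\begin{proof}
Fix a small $\delta>0$. For $t\le-\delta$, the assertion follows from the smooth convergence. Let $t>-\delta$ and $s\in[-\delta,t]$. Since $\beta<1/2$, it follows from \eqref{E:dist} that \eqref{E:A} applies throughout $B_s(z,\sqrt{|s|})\times[2s,s]$, if $\delta$ is small. The interior estimate for $\LL H_{(i)}=0$ then gives $|\na^3u|(z,s)\le C|s|^{-\beta-1/2}$. By \eqref{E:basic},
\begin{align}\label{E:qt}
\partial_sq_{ij}=\la\Delta X_i,X_j\ra+\la X_i,\Delta X_j\ra,
\end{align}
so $|\partial_sq_{ij}|(z,s)\le C|s|^{\sigma-1}$. Therefore $|q_{ij}(z,t)-q_{ij}(z,-\delta)|\le C\delta^\sigma$. Let $l\to\infty$ and then $\delta\to0$.
\end{proof}

The next proposition is the main step. In the original scale, it says that \eqref{E:A} and \eqref{E:B} survive until a time independent of $l$.

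\begin{prop}\label{prop:key}
The sequence $\tau_l|t_l|$ is bounded.
\end{prop}

\subsection{Proof of Proposition \ref{prop:key}}

Suppose that $\tau_l|t_l|\to\infty$ along a subsequence. We will show that \eqref{E:A} and \eqref{E:B} hold slightly beyond $t_l$, which is a contradiction. We pass to further subsequences without comment.

We rescale parabolically so that $t_l$ becomes $-1$, divide $u$ by $\sqrt{|t_l|}$, and set
\begin{align*}
a=|t_l|^\sigma\to0.
\end{align*}
The bounds \eqref{E:global} keep their form, and \eqref{E:B} is unchanged. Condition \eqref{E:A} becomes
\begin{align}\label{E:A2}
|H_I|\le\big(a|t|^{-\beta}\big)^{|I|}\quad\text{on }\bar B_t(p,|t|^\beta/a),\quad\text{for }|I|\le J\text{ and }-|t_l|^{-1}\le t\le-1.
\end{align}
For $K,\Lambda\ge1$, let
\begin{align*}
\Omega(K,\Lambda)=\{(z,t):-\Lambda\le t\le-1,\ d_t(z,p)\le K/a\}.
\end{align*}
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $l\to\infty$. They are uniform on each fixed $\Omega(K,\Lambda)$, and the constants may depend on $K$ and $\Lambda$.

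\medskip
\textbf{Claim 1}: For $|I|\le J$ and all $m\ge0$, we have $\na^mH_I=O(a^{|I|})$. Moreover,
\begin{align}\label{E:q}
q_{ij}=\delta_{ij}+o(1),\qquad X_mq_{ij}=o(a),\qquad\na^2u_i(X_j,X_m)=o(a).
\end{align}

We use induction on $|I|$. By \eqref{E:basic} and Lemma \ref{lem:hier}, we may assume that $\LL H_I$ and all its spatial derivatives are $O(a^{|I|})$. Given $K$, enlarge $\Lambda$ so that $\Lambda^\beta\ge4(K+2)$. Apply Lemma \ref{lem:local} at $(z,t)\in\Omega(K,\Lambda)$ with $r=1/a$. By \eqref{E:dist}, $Q\subset\Omega(K+2,\Lambda)$ for large $l$, and \eqref{E:A2} applies on $Q$ at time $-\Lambda$. The constant $A$ is bounded by \eqref{E:global}. Hence $H_I=O(a^{|I|})$, and interior estimates give the bounds for $\na^mH_I$.

Lemma \ref{lem:gram} shows that $q_{ij}(z,-\Lambda)\to\delta_{ij}$, and \eqref{E:qt} gives $\partial_tq_{ij}=O(a)$. This proves the first part of \eqref{E:q}.

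For the second part, we use an elementary interpolation. If $|w|\le\epsilon\le1$ and $|w''|\le Ca^2$ on an interval of length $1/a$, then $|w'|\le(C+2)\sqrt\epsilon\,a$. Now $X_mX_mq_{ij}=O(a^2)$, because it consists of terms $H_I*X*X$ with $|I|=2$ and terms quadratic in $\na^2u$. Interpolating along the integral curves of $X_m$ gives $X_mq_{ij}=o(a)$. The third part follows from
\begin{align*}
2\na^2u_i(X_j,X_m)=X_jq_{im}+X_mq_{ij}-X_iq_{jm}.
\end{align*}

\medskip
\textbf{Local models.} Let $z_l$ be points with $d_{-1}(z_l,p)=O(1/a)$. The flows based at $z_l$ subconverge smoothly for $t\le-1$. By Claim 1, the components of $u-u(z_l,-1)$ converge to time-independent functions with parallel orthonormal gradients. So the limit is a product
\begin{align*}
(N_z,h(t))\times\R^k,
\end{align*}
and $u-u(z_l,-1)$ converges to the projection to $\R^k$. We call this a local model. The tensors $a^{-1}\na^2u_i$ subconverge smoothly to solutions $\mathbf H_i$ of $\LL\mathbf H_i=0$. These are bounded on compact time intervals. They are parallel in the directions of $\R^k$, because $H_{(i,j)}=O(a^2)$.

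Since the projection is a submersion, every path in $N_z$ starting at the base point is a limit of paths in the level set of $u(\cdot,t)$ through $z_l$. So $N_z$ is compact if, at one fixed time, the components of these level sets through $z_l$ have bounded diameter. In that case, the components converge smoothly to $(N_z,h(t))$ at every time.

\medskip
\textbf{Claim 2}: For each $\Lambda$ and all large $l$, the set $F(t)$ is a compact component of a regular level set, with intrinsic diameter at most $(D-\frac12)\sqrt{|t|}$, for all $t\in[-\Lambda,-1]$.

Take the local model at $z_l=p$. Its factor $N_p$ is compact by \eqref{E:B} at time $-2$. Since $\tau_l|t_l|\to\infty$, this model is an asymptotic shrinker by Lemma \ref{lem:naber}. Lemma \ref{lem:diam} gives $\diam_{h(t)}N_p\le(D-1)\sqrt{|t|}$, and the claim follows.

In particular, by the implicit function theorem, \eqref{E:B} holds slightly beyond the time $-1$. It remains to improve \eqref{E:A2}.

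\medskip
\textbf{The fibration.} Fix $t\le-1$, and set
\begin{align*}
\pi=a\big(u(\cdot,t)-u(p,t)\big),\qquad Y_i=\sum_jq^{ij}X_j,
\end{align*}
where $(q^{ij})$ is the inverse of $(q_{ij})$. Then $a^{-1}Y_i$ projects to $\partial_i$ under $\pi$. Also, $Y_i=X_i+o(1)$ and $\na Y_i=O(a)$.

For $x\in\R^k$, let $F_x(t)$ be the image of $F(t)$ under the time-one flow of $a^{-1}\sum x_iY_i$. If $|x|\le K$ and $l$ is large, the trajectories stay within distance $(2K+1)/a$ of $p$, and the flow distorts lengths by a bounded factor. So $F_x(t)$ is a compact component of $\pi^{-1}(x)$ of bounded diameter. The set $U_K=\bigcup_{|x|<K}F_x(t)$ is open, and $\pi:U_K\to\{|x|<K\}$ is a fiber bundle. Since $|\na\pi|\le(1+o(1))a$ in the operator norm, a path from $p$ of length at most $K/a$ cannot leave $U_{2K}$. Hence
\begin{align}\label{E:cover}
\bar B_t(p,K/a)\subset U_{2K}.
\end{align}
Local models based at points of $U_K$ have compact $N_z$.

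Let $d\mu=(\det q)^{-1/2}dA$ on the fibers, where $dA$ is the induced volume. Let $V(x)=\mu(F_x(t))$, and let $\overline G(x)$ be the $\mu$-average of a function $G$ over $F_x(t)$. The coarea formula and the divergence theorem give
\begin{align}\label{E:coarea}
\int_{U_K}G=a^{-k}\int_{|x|<K}\overline G\,V\,dx,\qquad\partial_j(\overline G\,V)=a^{-1}\,\overline{\dv(GY_j)}\,V.
\end{align}

Fix an index $i$ and set $\theta=a^{-1}\Delta u_i$. On each fiber, let $\psi$ be the solution with mean zero of
\begin{align*}
\Delta_{F_x}\psi=\frac1{|F_x|}\int_{F_x}\theta\,dA-\theta.
\end{align*}
In any local model, the fibers converge smoothly, and $\theta$ converges smoothly to a function that is independent of the variables in $\R^k$. By elliptic theory, the same holds for $\psi$. Consequently, $\psi$ has bounded derivatives on $U_K$, and
\begin{align}\label{E:psi}
\Delta\psi=\overline\theta\circ\pi-\theta+o(1),\qquad\na^2\psi(X_j,\cdot)=o(1).
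\end{align}
We define
\begin{align*}
\widehat H_i=a^{-1}\na^2u_i+\na^2\psi.
\end{align*}

\medskip
\textbf{Claim 3}: For each $t\le-1$ and each $i$, the fiber average of $|\widehat H_i|^2$ tends to $0$ in $L^1_{\mathrm{loc}}(\R^k)$.

By Claim 1, we have $\dv Y_j=O(a)$, $Y_j\theta=O(a)$ and $\dv Y_i=a(\theta+o(1))$. So \eqref{E:coarea} shows that $\log V$ and $\overline\theta$ have locally uniformly bounded gradients, and that $\partial_iV=(\overline\theta+o(1))V$. Along a subsequence, $V/V(0)$ and $\overline\theta$ converge locally uniformly to locally Lipschitz functions $V_\infty>0$ and $\vartheta$. These are defined on all of $\R^k$, and
\begin{align}\label{E:V}
\partial_iV_\infty=\vartheta V_\infty.
\end{align}

Let $\phi\in C_c^\infty(\R^k)$, and choose $K$ so that its support lies in $\{|x|<K\}$. Consider the vector field
\begin{align*}
Z=(\phi\circ\pi)\,\na(u_i+a\psi),
\end{align*}
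which has compact support in $U_K$. Its covariant derivative is
\begin{align*}
\na Z=a\sum_j\partial_j\phi\;du_j\otimes(X_i+a\na\psi)+a\phi\widehat H_i,
\end{align*}
where we omit the composition with $\pi$. By \eqref{E:q} and \eqref{E:psi}, we have $\widehat H_i(X_i,X_j)=o(1)$ and $\tr\widehat H_i=\overline\theta+o(1)$. Therefore
\begin{align*}
\dv Z&=a\big(\partial_i\phi+\phi\overline\theta+o(1)\big),\\
\tr(\na Z\circ\na Z)&=a^2\big((\partial_i\phi)^2+\phi^2|\widehat H_i|^2+o(1)\big).
\end{align*}
The integrated Bochner formula and $\Rc\ge0$ give
\begin{align*}
0\le\int_M\Rc(Z,Z)=\int_M(\dv Z)^2-\tr(\na Z\circ\na Z).
\end{align*}
We divide by $a^{2-k}V(0)$ and use \eqref{E:coarea} and \eqref{E:V}. This yields
\begin{align}
\limsup_{l\to\infty}\int\phi^2\,\overline{|\widehat H_i|^2}\,V_\infty\,dx
&\le\int\big(2\phi\,\partial_i\phi\,\vartheta+\phi^2\vartheta^2\big)V_\infty\,dx\notag\\
&=-\int\phi^2\,\partial_i\vartheta\,V_\infty\,dx.\label{E:riccati}
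\end{align}
Since $n|\widehat H_i|^2\ge(\tr\widehat H_i)^2$ and $\phi$ is arbitrary, we get
\begin{align*}
\partial_i\vartheta\le-\vartheta^2/n\quad\text{almost everywhere on }\R^k.
\end{align*}
A locally Lipschitz solution of this inequality on a whole line vanishes, since otherwise it blows up in finite time in one direction. So $\vartheta\equiv0$, and the claim follows from \eqref{E:riccati}.

\medskip
\textbf{Claim 4}: Along a subsequence, $\na^2u=o(a)$.

By a diagonal argument, we may assume that for almost every $x\in\R^k$, the averages in Claim 3 tend to $0$ at $x$ for all $i$ and all rational $t\le-1$. Fix such an $x$, choose $z_l\in F_x(-1)$, and consider any local model along $z_l$.

Since $\partial_tu=O(a)$, it follows from \eqref{E:cover} that $z_l\in F_{x'}(t)$ for some $x'=x+O(a^2)$. So $F_x(t)$ passes within distance $O(a)$ of $z_l$, and it converges to $(N_z,h(t))$. Thus, for each rational $s\le-1$, there is a function $\varphi_s$ on $N_z$ with
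\begin{align}\label{E:hess}
\mathbf H_i(s)=\na^2\varphi_s.
\end{align}

If $|t|^\beta\ge2|x|+2$ and $l$ is large, then the trajectories from $F(t)$ to $F_x(t)$ lie in the region where \eqref{E:A2} holds. There $|\na Y_j|\le C(n)a|t|^{-\beta}$, so the flow distorts lengths by a factor at most $\exp(C(n)|x||t|^{-\beta})$. By Claim 2, there is $t_x<-1$ such that
\begin{align*}
\diam_{h(t)}N_z\le2D\sqrt{|t|}\quad\text{and}\quad|\mathbf H_i(t)|\le|t|^{-\beta}\qquad\text{for }t\le t_x.
\end{align*}
Since $\na\varphi_s$ vanishes somewhere on $N_z$, we get $|\na\varphi_s|\le2D|s|^\sigma$ for rational $s\le t_x$.

Fix a rational $t\le t_x$ and let $s=2^jt$. Let $\varphi$ solve the heat equation on $N_z$ with initial value $\varphi_s$ at time $s$. By \eqref{E:hess} and uniqueness for bounded solutions of $\LL T=0$, we have $\mathbf H_i=\na^2\varphi$ at all later times. Applying Lemma \ref{lem:gap} $j$ times gives
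\begin{align*}
\max|\na\varphi|(\cdot,t)\le4^{-j\sigma}\cdot2D(2^j|t|)^\sigma=2D|t|^\sigma2^{-j\sigma}.
\end{align*}
Letting $j\to\infty$ and using interior estimates, we find that $\mathbf H_i=0$ on $(t,-1]$. Since $t$ can be taken arbitrarily negative, $\mathbf H_i\equiv0$.

This holds for every local model along $z_l$. Hence, for almost every $x$, the quantity
\begin{align*}
m(x,t)=\max_{F_x(t)}a^{-1}|\na^2u|
\end{align*}
tends to $0$, locally uniformly in $t$. The flows of the fields $a^{-1}Y_j$ carry fibers to fibers, and $\na_{Y_j}\na^2u=O(a^2)$. So $m(\cdot,t)$ is Lipschitz on bounded sets, uniformly in $l$ and locally uniformly in $t$. Therefore $m\to0$ locally uniformly, and the claim follows from \eqref{E:cover}.

\medskip
\textbf{Claim 5}: For large $l$, the inequalities \eqref{E:A2} are strict at $t=-1$.

Along an integral curve of $X_i$, the first and second covariant derivatives of $H_I$ are $H_{(I,i)}$ and $H_{(I,i,i)}$. We start from Claim 4 and interpolate along these curves, using Claim 1 for the second derivatives. By induction,
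\begin{align*}
H_I=o(a^{|I|})\quad\text{for }|I|\le J-1.
\end{align*}
Interpolating on unit balls with the bounds of Claim 1, we also get $\na^mH_I=o(a^{|I|})$ for these $I$ and all $m$.

Now let $|I|=J$. Lemma \ref{lem:hier} shows that $\LL H_I=o(a^J)$. Apply Lemma \ref{lem:local} at a point $z\in\bar B_{-1}(p,1/a)$, with $t=-1$, $r=1/a$ and $\Lambda=81$. Since $\Lambda^\beta>3$, the bound \eqref{E:A2} applies on $Q$ at time $-\Lambda$. By the choice of $J$,
\begin{align*}
|H_I|(z,-1)\le\Lambda^{\gamma-\beta J}a^J+o(a^J)\le\tfrac1{81}a^J+o(a^J).
\end{align*}
This proves the claim.

By Claims 2 and 5, both \eqref{E:A} and \eqref{E:B} hold slightly beyond $t_l$. Since $t_l<-\tau_l^{-1}$, this contradicts the definition of $t_l$. The proposition is proved. \qed

\subsection{The splitting}

\emph{Proof of Theorem \ref{thm:main}}: By Proposition \ref{prop:key}, there is $T$ with $\tau_l|t_l|<T$ for all $l$. We return to the original flow $g(t)$ and set
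\begin{align*}
v^l(\cdot,t)=\sqrt{\tau_l}\,\big(u^l(\cdot,t/\tau_l)-u^l(p,-T/\tau_l)\big).
\end{align*}
These maps solve the heat equation and have uniformly bounded gradients. So they subconverge smoothly to a solution $v$ on $M\times(-\infty,0]$, whose derivatives are bounded on compact time intervals. For $-\tau_l\le t\le-T$, condition \eqref{E:A} gives
\begin{align*}
|\na^2v^l_i|\le\tau_l^{-\sigma}|t|^{-\beta}\quad\text{on }B_t(p,\tau_l^\sigma|t|^\beta).
\end{align*}
Hence $\na^2v=0$ for $t\le-T$. By uniqueness for $\LL$, the same holds for all $t\le0$. In particular, $v$ is independent of $t$. Lemma \ref{lem:gram} shows that the parallel vector fields $\na v_i$ are orthonormal for $t\le-T$. They lie in the kernel of $\Rc$, so they are independent of $t$ and remain orthonormal. Therefore
\begin{align*}
(M,g(t))=(N',h(t))\times\R^k
\end{align*}
for a complete ancient solution $h(t)$ on a level set $N'$ of $v$.

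As for the local models, \eqref{E:B} passes to the limit and gives $\diam_{h(t)}N'\le2D\sqrt{|t|}$ for $t\le-T$. So $N'$ is compact, and $(N',\tau_l^{-1}h(-\tau_l))$ subconverges smoothly to a compact manifold whose product with $\R^k$ is isometric to $N\times\R^k$. This limit is isometric to $N$, so $N'$ is diffeomorphic to $N$. \qed

\medskip
\emph{Proof of Theorem \ref{thm:equiv}}: Asymptotic shrinkers have bounded curvature and $\Rc\ge0$, so (a) implies (b) by Theorem \ref{thm:main}. Conversely, if a shrinker has bounded curvature, then $\bar g(t-1)$ is a Type-I ancient solution. It is $\kappa$-noncollapsed by \cite{Na10}; see also \cite{LW20}. So (b) implies (a). \qed

\medskip
\emph{Proof of Corollary \ref{cor:cases}}: In each case, the universal cover of $S$ is the product of a compact manifold and a Euclidean space. Munteanu and Wang \cite{MW17} proved this for shrinkers with nonnegative sectional curvature, and Xu and Zhang \cite{XZ26} proved it for K\"ahler shrinkers with $\Rc\ge0$. In case (ii), it holds because the simply connected three-dimensional shrinkers are $S^3$, $S^2\times\R$ and $\R^3$; see \cite{CCZ08}. Now Theorem \ref{thm:main} applies. If $\Rc>0$ at some point, then the Euclidean factor is trivial. \qed

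\section{Further discussion}

The compactness of $N$ enters the proof through the averages over the fibers and through Lemma \ref{lem:gap}. If a noncompact shrinker with $\Rc\ge0$ and without lines in its universal cover exists, our argument says nothing about solutions asymptotic to its product with $\R^k$.

The Type-I condition guarantees that the family of fibers in Claim 3 extends over all of $\R^k$. On the Bryant soliton, the fibers shrink to a point at the tip, and the asymptotic cone is a ray. We expect that this is the only way in which the splitting can fail.

\begin{conj}
Let $(M^n,g(t))$ be a $\kappa$-noncollapsed, complete ancient solution with bounded curvature and $\Rc\ge0$, whose tangent flow at infinity is $N\times\R^k$ with $N$ compact. If $\R^k$ is an asymptotic cone of $(M,g(0))$, then the solution splits off $\R^k$.
\end{conj}

\end{document}
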